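\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{$h$-vectors of Simplicial Poset Balls: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
S. Kolins determined the $h$-vectors of simplicial poset balls of dimension at most six, and S. Murai extended the answer to every dimension.
We give a short proof of both results.
The necessary conditions are read off from two chains of subspaces in one finite-dimensional algebra.
The balls are obtained from three explicit starting balls by repeatedly cutting a face into three simplices.
\end{abstract}

\section{Introduction}

A finite poset $P$ with a least element is \emph{simplicial} if all of its lower intervals are Boolean algebras.
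Such a poset records the faces of a regular CW-complex whose closed cells are simplices \cite{Bjorner}, and we do not distinguish between the poset and the complex.
Thus $P$ is a \emph{ball} if the complex is homeomorphic to a ball.
Write $|\sigma|$ for the number of vertices of a face $\sigma$.
When $P$ has dimension $d-1$, its \emph{$h$-vector} $(h_0,\ldots,h_d)$ is defined by
\[ h_P(t)=\sum_{i=0}^d h_it^i=\sum_{\sigma\in P}t^{|\sigma|}(1-t)^{d-|\sigma|}, \]
where the empty face is included.
Setting $t=1$ shows that $\sum h_i$ counts the faces with $d$ vertices.

For any vector $\mathbf{h}=(h_0,\ldots,h_d)$ put $H_i=h_0+\cdots+h_i$ and $N=H_d$, and for $0\le i\le d-1$ put
\[ \partial h_i=\sum_{k=0}^i(h_k-h_{d-k})=H_i+H_{d-1-i}-N. \]
Note that $\partial h_i=\partial h_{d-1-i}$.
All indices in this paper are non-negative.

The $h$-vectors of simplicial poset spheres were found by Stanley \cite{Stanley91} and Masuda \cite{Masuda}.
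Kolins \cite{Kolins} solved the problem for balls through dimension six, and Murai \cite[Theorem 1.2]{Murai} then solved it in general with a list of seven conditions.
We prove the general result in the following form.

\begin{thm}[Kolins, Murai]\label{T:Main}
Let $d\ge2$.
A vector $\mathbf{h}\in\Z^{d+1}$ is the $h$-vector of a simplicial poset that is a $(d-1)$-ball if and only if it satisfies these conditions.
\begin{enumerate}
\item $h_0=1$, $h_d=0$, and all $h_i$ and $\partial h_i$ are non-negative.
\item If $\partial h_n=0$, then $H_i+H_j\le N$ whenever $i+j=d-1-n$.
\item If $\partial h_n=0$ and $N$ is odd, then
\begin{enumerate}
\item $d$ is even;
\item $H_i+H_j\le N-n$ whenever $i+j=d-1-n$;
\item $\partial h_i>i$ whenever $h_j=0$ and $i+j\le d$.
\end{enumerate}
\end{enumerate}
It is enough to check conditions 2 and 3 for the least $n$ with $\partial h_n=0$.
\end{thm}

Besides standard algebra and topology, the proof uses only Stanley's basic theorem on face rings, which is recalled in section \ref{S:Background}.
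In particular, it does not use the characterization for spheres.

Sections \ref{S:Boundary}--\ref{S:Parity} prove necessity.
As in \cite{Kolins,Murai}, we take a system of parameters for the ball whose first $d-1$ members serve for its boundary.
We then set the last parameter equal to $1$.
Condition 2 becomes an inclusion of subspaces, and all of condition 3 comes from the powers of a linear form.
These are streamlined versions of Murai's dimension counts.
They need neither the sphere obtained by coning off the boundary nor the Cohen-Macaulay property of the ideal of interior faces.
Parity enters through a determinant argument of Masuda \cite{Masuda} and Miller and Reiner \cite{MillerReiner}, which is short in this setting and is given in full.

Section \ref{S:Constructions} proves sufficiency and contains the main simplification.
Kolins and Murai attach facets to the boundary two at a time, so they must control the shape of the boundary throughout, and in the hardest case Murai inserts a special ball partway through.
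We keep Kolins's idea of pairing the low end of the $h$-vector with the high end, but we realize a pair by subdividing a face that lies in only one facet.
Then the only thing to remember from one step to the next is the size of that face.
Section \ref{S:Summary} recovers Kolins's lists in dimensions up to six.

\section{Notation and Background}\label{S:Background}

We write $V(\sigma)$ for the vertex set of a face $\sigma$; different faces may have the same vertex set.
In a $(d-1)$-ball $P$, faces with $d$ vertices are \emph{facets} and faces with $d-1$ vertices are \emph{ridges}.
The boundary $\partial P$ is a subcomplex homeomorphic to a $(d-2)$-sphere, and the faces outside it are \emph{interior}.
A boundary ridge lies in one facet, an interior ridge lies in two, and one can walk between any two facets by crossing interior ridges.
Call a face \emph{free} if it lies in exactly one facet.
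Every face containing a free face is free.

\subsection{Attaching a Simplex}

Let $F$ be a simplex with $d$ vertices and let $A$ be a non-empty proper face of $F$.
The faces of $F$ that do not contain $A$ form a $(d-2)$-ball, the union of the ridges opposite the vertices of $A$.
Identify this ball with an isomorphic subcomplex of the boundary of a piecewise linear (PL) $(d-1)$-ball.
We call this \emph{attaching $F$ with new face $A$}.

The result is a PL ball, because this holds for any two PL $(d-1)$-balls glued along a PL $(d-2)$-ball in their boundaries \cite[Chapter 3]{RS}.
The added faces are those between $A$ and $F$.
Hence $A$ is free, and the $h$-polynomial grows by
\[ \sum_{A\subseteq\sigma\subseteq F}t^{|\sigma|}(1-t)^{d-|\sigma|}=t^{|A|}. \]

\subsection{The Face Ring}

The \emph{face ring} $A_P$ is the commutative $\R$-algebra with a generator $x_\sigma$ of degree $|\sigma|$ for each face, subject to $x_\emptyset=1$ and $x_\sigma x_\tau=x_{\sigma\wedge\tau}\sum_\rho x_\rho$.
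Here $\rho$ runs over the minimal upper bounds of $\sigma$ and $\tau$, and the product is zero if there are none.
Killing the generators outside a subcomplex gives the face ring of the subcomplex.
The face ring of a simplex is the polynomial ring on its vertices.
For a vertex $v\notin V(\sigma)$ and a set $W$ of vertices, the relations give
\begin{equation}\label{E:Products}
x_vx_\sigma=\sum_{\substack{\rho\supset\sigma\\ V(\rho)=V(\sigma)\cup\{v\}}}x_\rho,
\qquad\qquad
\prod_{w\in W}x_w=\sum_{V(\rho)=W}x_\rho .
\end{equation}

The next statement is \cite[Corollary 3.7 and 3.8]{Stanley91} combined with the topological criterion for Cohen-Macaulay complexes \cite[Section II.4]{StanleyCCA}.

\begin{thm}[Stanley]\label{T:CM}
If $P$ is a ball or sphere of dimension $d-1$, then $A_P$ is Cohen-Macaulay of Krull dimension $d$ with Hilbert series $h_P(t)/(1-t)^d$.
Thus, if $\theta_1,\ldots,\theta_d$ are linear forms and $A_P/(\theta_1,\ldots,\theta_d)$ is finite-dimensional, then $A_P$ is a free module over the polynomial ring $\R[\theta_1,\ldots,\theta_d]$ with $h_i$ basis elements of degree $i$.
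\end{thm}

We use explicit linear forms.
Identify the vertices with distinct positive integers and set
\[ \theta_k=\sum_v v^{k-1}x_v. \]

\begin{lemma}\label{L:Parameters}
If $P$ has dimension $d-1$, then $A_P/(\theta_1,\ldots,\theta_d)$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a prime containing $\theta_1,\ldots,\theta_d$, and let $\sigma$ be maximal with $x_\sigma\notin\mathfrak p$.
By (\ref{E:Products}), $x_v\in\mathfrak p$ for $v\notin V(\sigma)$.
Since Vandermonde matrices are invertible, the at most $d$ remaining $x_v$ lie in $\mathfrak p$ too.
But (\ref{E:Products}) also gives $x_\sigma\prod_{v\in V(\sigma)}x_v=x_\sigma^2\notin\mathfrak p$, so $\sigma$ is empty.
Hence $\mathfrak p$ contains every generator of positive degree.
\end{proof}

\section{The $h$-vector of the Boundary}\label{S:Boundary}

In sections \ref{S:Boundary}--\ref{S:Parity}, $P$ is a $(d-1)$-ball with $h$-vector $\mathbf h$.
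We first recall the Dehn-Sommerville relations \cite{Macdonald} and their usual proof.

\begin{lemma}\label{L:DS}
We have $h_d=0$ and $h_i(\partial P)=\partial h_i$.
\end{lemma}

\begin{proof}
The sum $\sum_{\rho\supseteq\sigma}(-1)^{d-|\rho|}$ is $(-1)^{d-1}$ times the Euler characteristic of the local homology of $P$ at the barycenter of $\sigma$, or of the reduced homology of $P$ if $\sigma$ is empty.
So it is $1$ for interior $\sigma$ and $0$ otherwise.
Therefore
\begin{align*}
h_P(t)-(1-t)h_{\partial P}(t)
&=\sum_\rho(-1)^{d-|\rho|}\sum_{\sigma\subseteq\rho}t^{|\sigma|}(1-t)^{d-|\sigma|}\\
&=\sum_\rho(t-1)^{d-|\rho|}=t^dh_P(1/t).
\end{align*}
Comparing coefficients gives both claims.
\end{proof}

\section{Inequalities from a Filtered Algebra}\label{S:Inequalities}

Let $I\subset A_P$ be the ideal generated by the $x_\sigma$ with $\sigma$ interior, so that $A_P/I=A_{\partial P}$.
Define
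\[ R=A_P/(\theta_1,\ldots,\theta_{d-1},\theta_d-1), \]
and let $C_i$ and $J_i$ be the images in $R$ of the degree $i$ parts of $A_P$ and $I$.
Since $\theta_d=1$ in $R$, both chains of subspaces are increasing.
Moreover
\[ J_i\subseteq C_i,\qquad C_iC_j\subseteq C_{i+j},\qquad C_iJ_j\subseteq J_{i+j}. \]

\begin{lemma}\label{L:Dimensions}
We have $R=C_{d-1}$, and for $0\le i\le d-1$,
\[ \dim C_i=H_i,\qquad \dim C_i/J_i=\partial h_i,\qquad \dim J_i=N-H_{d-1-i}. \]
\end{lemma}

\begin{proof}
By Theorem \ref{T:CM} and Lemma \ref{L:Parameters}, $L=A_P/(\theta_1,\ldots,\theta_{d-1})$ is a free $\R[\theta_d]$-module with $h_i$ basis elements of degree $i$.
These elements form a vector space basis of $R$, and $L_i$ maps isomorphically onto the span of those of degree at most $i$.
So $\dim C_i=H_i$, and $R=C_{d-1}$ because $h_d=0$.
The same isomorphism identifies $C_i/J_i$ with the degree $i$ part of $L/IL=A_{\partial P}/(\theta_1,\ldots,\theta_{d-1})$.
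By Theorem \ref{T:CM} and Lemma \ref{L:Parameters} applied to $\partial P$, this has dimension $h_i(\partial P)=\partial h_i$.
The last formula follows by subtraction.
\end{proof}

\begin{proof}[Necessity of conditions 1 and 2]
Condition 1 follows from Lemmas \ref{L:DS} and \ref{L:Dimensions}.
If $\partial h_n=0$, then $1\in C_n=J_n$, and so $C_i\subseteq J_{i+n}$.
For $i+j=d-1-n$, taking dimensions gives $H_i\le N-H_j$.
\end{proof}

\section{Parity Conditions}\label{S:Parity}

\begin{lemma}\label{L:Power}
If $N$ is odd, then $\ell^d\notin J_{d-1}$ for some $\ell\in C_1$.
If $N$ and $d$ are both odd, then $\ell^{d-1}\notin J_{d-1}$ for some $\ell\in C_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Dimensions}, $J_{d-1}$ is the kernel of a non-zero linear map $\varphi:R\to\R$.
Let $D(\sigma)=\prod(v-u)$, the product over all pairs $u<v$ in $V(\sigma)$.
For a ridge $\tau$, the polynomial $q_\tau(z)=\prod_{u\in V(\tau)}(z-u)$ is monic of degree $d-1$, so in $R$ we have
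\begin{equation}\label{E:One}
\sum_v q_\tau(v)x_v=1.
\end{equation}
Multiplying by $D(\tau)x_\tau$ and using (\ref{E:Products}) gives
\[ D(\tau)x_\tau=\sum_{F\supset\tau}\pm D(F)x_F, \]
summed over the facets containing $\tau$.
If $\tau$ is interior, then $\varphi(x_\tau)=0$ and the sum has two terms.
It follows that $D(F)|\varphi(x_F)|$ has the same value $c$ for all facets $F$, and then that $D(\tau)|\varphi(x_\tau)|=c$ for all boundary ridges $\tau$.

We claim that $c\ne0$.
In the polynomial ring of a facet $F$, the equations $\theta_1=\cdots=\theta_{d-1}=0$, $\theta_d=1$ form a Vandermonde system.
Evaluation at its solution is a homomorphism $R\to\R$ that kills the generators of all faces outside $F$.
By (\ref{E:One}) for the ridges of $F$, it kills no $x_v$ with $v\in V(F)$, so it does not kill $x_F$.
Hence the $N$ elements $x_F$ are linearly independent.
They therefore span $R$, and $c\neq0$.

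If $N$ is odd, some set $W$ is the vertex set of an odd number of facets $F$.
By (\ref{E:Products}), $\varphi(\prod_{w\in W}x_w)$ is a sum of an odd number of terms $\pm c/D(F)$, all of the same absolute value, so it is non-zero.
A product of $d$ linear forms is a linear combination of $d$th powers of linear forms, and the first claim follows.

The number of boundary ridges is congruent to $dN$ modulo $2$.
When it is odd, some $W$ is the vertex set of an odd number of boundary ridges.
Since interior ridges contribute zero, the same argument gives the second claim.
\end{proof}

\begin{proof}[Necessity of condition 3]
Let $\partial h_n=0$ and let $N$ be odd.
Since $C_n=J_n$, every $\ell\in C_1$ satisfies
\begin{equation}\label{E:Low}
\ell^k\in J_r\qquad\text{whenever } r\ge\max(k,n).
\end{equation}
In particular $\ell^{d-1}\in J_{d-1}$, so $d$ is even by Lemma \ref{L:Power}.
This is (a).

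Now fix $\ell\in C_1$ with $\ell^d\notin J_{d-1}$.
All lower powers of $\ell$ lie in $J_{d-1}$, so
\begin{equation}\label{E:Top}
f(\ell)\,\ell^{d-k}\notin J_{d-1}\quad\text{for every non-zero polynomial $f$ of degree $k\le d$.}
\end{equation}

For (b), let $i+j=d-1-n$.
If $f$ has degree $k$ with $i<k\le i+n$, then $\ell^{d-k}\in J_{d-1-i}$ by (\ref{E:Low}), so $f(\ell)\notin C_i$ by (\ref{E:Top}).
Thus $\ell^{i+1},\ldots,\ell^{i+n}$ are linearly independent in $J_{i+n}/C_i$, a space of dimension $N-H_j-H_i$.

For (c), let $h_j=0$ and $i+j\le d$.
Then $\ell C_{j-1}\subseteq C_j=C_{j-1}$, so $C_{j-1}$ contains every power of $\ell$.
Since $J_iC_{j-1}\subseteq J_{d-1}$, (\ref{E:Top}) shows that $1,\ell,\ldots,\ell^i$ are linearly independent in $C_i/J_i$, a space of dimension $\partial h_i$.
\end{proof}

\section{Constructions}\label{S:Constructions}

\subsection{Cutting a Free Face into Three}

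We use a single operation.
Applied to a facet, it is the connected sum with a four-facet sphere familiar from the case of spheres \cite{Stanley91}, or the insertion of a dipole \cite{FG}.
The point here is to apply it to smaller faces as well.

\begin{lemma}\label{L:Cut}
Let $a,b\ge1$, and let $P$ be a ball having a free face with $a+b$ vertices.
Then there is a ball of the same dimension with $h$-polynomial $h_P(t)+t^a+t^b$ that again has a free face with $a+b$ vertices.
\end{lemma}

\begin{proof}
Write the free face as a join $\sigma=A*B$ with $|A|=a$ and $|B|=b$.
Its boundary is the union of the two balls $X=\partial A*B$ and $Y=A*\partial B$, which meet in $\partial A*\partial B$.
Take three copies $\sigma_0,\sigma_1,\sigma_2$ of $\sigma$.
Attach $\sigma_1$ to $\sigma_0$ along $X$, with new face $A$, and attach $\sigma_2$ to $\sigma_0$ along $Y$, with new face $B$.
This gives a ball $Z$ with $h$-polynomial $1+t^a+t^b$.
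Its boundary consists of the copy of $Y$ in $\sigma_1$ and the copy of $X$ in $\sigma_2$, meeting in $\partial A*\partial B$.
So $\partial Z$ is isomorphic to $\partial\sigma$, and the isomorphism extends radially to a homeomorphism $Z\to\sigma$.

Let $F=\sigma*\gamma$ be the facet containing $\sigma$, where $\gamma$ may be empty.
Since $\sigma$ is free, $F$ meets the other facets only inside $\partial\sigma*\gamma$.
We may therefore replace $F$ by $Z*\gamma$ without changing the homeomorphism type of $P$.
Joining with a simplex preserves $h$-polynomials, so we have replaced a subcomplex with $h$-polynomial $1$ by one with $h$-polynomial $1+t^a+t^b$.
Finally, $\sigma_0$ lies only in the facet $\sigma_0*\gamma$.
\end{proof}

\begin{prop}\label{P:Grow}
Let $\mathbf s$ be the $h$-vector of a $(d-1)$-ball having a free face with $m$ vertices.
Let $\mathbf g=(0,g_1,\ldots,g_d)$ be a non-negative integer vector with partial sums $G_i$ and even total $M$.
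Suppose that all $\partial g_i\ge0$ and that $G_i+G_j\le M$ whenever $i+j=m-1$.
Then $\mathbf s+\mathbf g$ is the $h$-vector of a $(d-1)$-ball.
\end{prop}

\begin{proof}
Write $\sum g_it^i=t^{c_1}+\cdots+t^{c_M}$ with $1\le c_1\le\cdots\le c_M$.
Following Kolins, pair $a=c_k$ with $b=c_{M+1-k}$.
Then
\[ G_{a-1}+G_{b-1}\le (k-1)+(M-k)<M,\qquad G_a+G_b\ge k+(M+1-k)>M. \]
The $G_i$ are weakly increasing.
If $a+b>d$, the first inequality would give $G_i+G_j<M$ for some $i+j=d-1$, that is, $\partial g_i<0$.
If $a+b<m$, the second would give $G_i+G_j>M$ for some $i+j=m-1$.
Hence $m\le a+b\le d$ for every pair.

Now apply Lemma \ref{L:Cut} to the pairs in increasing order of $a+b$.
At each step the current free face has at most $a+b$ vertices, so it is contained in a free face with exactly $a+b$ vertices.
\end{proof}

\subsection{Three Starting Balls}

The first starting ball is a simplex, with $h$-polynomial $1$; its empty face is free.
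The second is a simplex with another one attached.
For any $1\le m\le d-1$ this gives $h$-polynomial $1+t^m$ and a free face with $m$ vertices.
The third is the boundary of a $d$-simplex, cut open along some ridges.
It takes the place of Murai's special ball, and the instance $(1,1,1,1,3,0,0)$ occurs in Kolins's five-dimensional construction.

\begin{lemma}\label{L:Start}
Let $s_0=1,s_1,\ldots,s_p$ be positive integers with sum $d+1$, and suppose $s_m\ge2$.
Then some $(d-1)$-ball with $h$-polynomial $\sum s_it^i$ has a free face with $m$ vertices.
\end{lemma}

\begin{proof}
Write $\sum s_it^i=1+t+\cdots+t^p+\sum_{w\in W}t^{r_w}$.
Here $|W|=d-p\ge1$, each $r_w$ lies between $1$ and $p$, and some $r_w$ equals $m$.
Regard $W$ as a simplex and let $U$ be a disjoint simplex with $p+1$ vertices.
The join $K=\partial U*W$ is a PL $(d-1)$-ball with $h$-polynomial $1+t+\cdots+t^p$.

For each $w$ choose $A_w\subset U$ with $r_w$ vertices, and attach a simplex labeled by $U\cup(W-w)$ with new face $A_w$.
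It is glued along the ridges $(U-u)\cup(W-w)$ with $u\in A_w$.
These are boundary ridges of $K$, and different $w$ use different ridges, so all of the attachments can be made.
Each adds $t^{r_w}$, and the new faces remain free because we glue only along faces of $K$.
\end{proof}

\subsection{Choosing the Starting Ball}

\begin{proof}[Sufficiency in Theorem \ref{T:Main}]
We choose a starting ball with $h$-vector $\mathbf s$ and apply Proposition \ref{P:Grow} to $\mathbf g=\mathbf h-\mathbf s$.
If some $\partial h_i$ vanishes, let $n$ be the least such index and put $m=d-n$.
Since $\partial h_0=1$ and $\partial h_i=\partial h_{d-1-i}$, we have $1\le n<m$.
Also
\begin{equation}\label{E:hm}
h_m=h_n+\partial h_{n-1}\ge1.
\end{equation}

\medskip\noindent
\emph{Case 1: $N$ is odd and no $\partial h_i$ vanishes.}
Start from a simplex, with $m=0$.
Then $M=N-1$ is even and $\partial g_i=\partial h_i-1\ge0$, and there is nothing more to check.

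\medskip\noindent
\emph{Case 2: $N$ is even.}
Start from the ball with $h$-polynomial $1+t^m$.
For this ball, $\partial s_i$ counts how many of the two numbers $i$ and $d-1-i$ are at least $m$.
We need $1\le m\le d-1$ and
\[ h_m\ge1,\qquad \partial h_i\ge\partial s_i \text{ for all } i,\qquad H_i+H_j\le N\text{ for }i+j=m-1. \]
If some $\partial h_i$ vanishes, these follow from (\ref{E:hm}), the minimality of $n$, and condition 2, because $\partial s_i$ is $0$ for $n\le i<m$ and $1$ otherwise.
If no $\partial h_i$ vanishes, let $m$ be least with $H_m>N/2$.
Then $1\le m\le d-1$, and the first and third requirements are clear.
For the second, if $\partial s_i=2$ then $\partial h_i\ge2H_m-N\ge2$.

\medskip\noindent
\emph{Case 3: $N$ is odd and $\partial h_n=0$.}
Let $h_{p+1}$ be the first zero entry of $\mathbf h$, and put $q=d-1-p$.
By 3(c), $\partial h_i>i$ for $i\le q$.
Hence $q<n$, that is, $p\ge m$.
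Put
\[ u_i=\min(i,\;h_{d-i}+\cdots+h_p)\quad\text{for } 0\le i<n,\qquad u_n=n+1, \]
where the sum is empty for $i\le q$.
Define $\mathbf s$ by
\[ s_0=\cdots=s_{m-1}=1,\qquad s_{d-i}+\cdots+s_d=u_i\quad\text{for } 0\le i\le n. \]
Its total is $d+1$, so $M=N-d-1$ is even by 3(a).
For $i+j=m-1$, condition 3(b) gives $G_i+G_j=H_i+H_j-(m+1)\le M$.

Next we check that $\partial s_i\le\partial h_i$.
As $\partial s_i=0$ for $n\le i<m$, by symmetry we only need
\begin{equation}\label{E:u}
\partial s_i=i+1-u_i\le\partial h_i\qquad\text{for } i<n.
\end{equation}
This holds if $i\le q$, since then $\partial h_i>i$, and if $u_i=i$, since $\partial h_i\ge1$.
In the remaining case
\[ \partial h_i=\partial h_q+(h_{q+1}+\cdots+h_i)-u_i\ge(q+1)+(i-q)-u_i, \]
as required.

Finally we compare $\mathbf s$ with $\mathbf h$.
We have $s_k=1\le h_k$ for $k<m$ and $s_k=0$ for $k>p$.
For $q<i<n$, both arguments of the minimum grow by at least $1$ and at most $h_{d-i}$ in passing from $u_{i-1}$ to $u_i$.
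Thus $1\le s_k\le h_k$ for $m<k\le p$.
By (\ref{E:u}) and (\ref{E:hm}), and since $h_n\ge1$,
\[ 2\le s_m=n+1-u_{n-1}\le1+\partial h_{n-1}\le h_m. \]
So $\mathbf g$ is non-negative, and Lemma \ref{L:Start} supplies the starting ball.
\end{proof}

\section{A Summary in Dimensions up to Six}\label{S:Summary}

For $d\le7$ most of Theorem \ref{T:Main} is automatic.
What remains is Kolins's characterization, Propositions 18--21 in the arXiv version of \cite{Kolins}.
(The last of these omits the requirement $h_6\ge0$, evidently by a misprint.)

\begin{thm}[Kolins]
Let $2\le d\le7$, and let $\mathbf h\in\Z^{d+1}$ have $h_0=1$ and $h_d=0$.
Then $\mathbf h$ is the $h$-vector of a $(d-1)$-ball if and only if all $h_i$ and $\partial h_i$ are non-negative and, for $d\ge4$, the relevant condition below holds.
\begin{description}
\item[Dimension 3.] If $h_1=0$ and $h_3=1$, then $h_2$ is even.
\item[Dimension 4.] If $h_4=h_1+1$, then $h_2-h_3$ is even.
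\item[Dimension 5.] If $\partial h_1=0$, then $h_i\ge\partial h_i$ for $0\le i\le5$.
If $\partial h_1=h_1h_2h_3h_4=0$ or $\partial h_2=h_1h_2=0$, then $N$ is even.
\item[Dimension 6.] If $\partial h_1=0$, then $h_i\ge\partial h_i$ for $0\le i\le6$.
If some $\partial h_i$ vanishes, then $N$ is even.
\end{description}
\end{thm}

\begin{proof}
Assume condition 1 of Theorem \ref{T:Main}.
If no $\partial h_i$ vanishes, neither theorem asks for anything more.
Otherwise let $n$ be least with $\partial h_n=0$, let $m=d-n$, and put $e_i=N-H_i-H_{m-1-i}$ for $0\le i<m$.
Conditions 2 and 3(b) say that $e_i\ge0$ and $e_i\ge n$ respectively.
By symmetry it suffices to consider $i\le(m-1)/2$.
Since $N=H_n+H_{m-1}$, for $i\le n$ we have
\begin{equation}\label{E:e}
e_i=(h_{i+1}+\cdots+h_n)+(h_{m-i}+\cdots+h_{m-1}),
\end{equation}
a sum of $n$ terms.
This leaves only $e_2$ when $n=1$ and $d\in\{6,7\}$.
For $n=1$ we have $e_i=h_{i+1}-\partial h_{i+1}$, so condition 2 amounts to the listed inequalities.
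Assume from now on that it holds.

For odd $d$, condition 3 says that $N$ is even, as listed for $d=7$.
This is automatic when $n=(d-1)/2$, since then $N=2H_n$.
The only other case is $d=5$, $n=1$, where $h_4=h_1+1$ and $N=2h_4+h_2+h_3$.

Now let $d$ be even and $N$ odd, so that $(d,n)$ is $(4,1)$, $(6,1)$ or $(6,2)$.
We claim that condition 3 holds exactly when $h_1,\ldots,h_m$ are positive.
Positivity is forced by 3(c) with $i=n$.
Conversely, it gives 3(b) by (\ref{E:e}), the exceptional number $e_2=N-2H_2$ being odd and non-negative.
It also confines 3(c) to $i<n$.
There $i=0$ is trivial, and $i=1$ arises only for $d=6$ and $h_5=0$, when $\partial h_1=1+h_1>1$.
This proves the claim.

The entry $h_m$ is positive by (\ref{E:hm}), and when $d=2n+2$ so is the odd number $h_{m-1}=N-2H_n$.
In the three cases, condition 3 therefore reduces to $h_1>0$, to $h_1h_2h_3h_4>0$, and to $h_1h_2>0$.
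These are the listed parity conditions, since in the first case $h_3=h_1+1$ and $N=2h_3+h_2$.
\end{proof}

\end{document}
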